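\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pt}{\partial}
\newcommand{\db}{\mathrm{d}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{propn}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem*{defn*}{Definition}

\title[Jump processes on dividing sets]{Jump processes on dividing sets of surfaces in three-dimensional contact sub-Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
On a surface in a three-dimensional contact sub-Riemannian manifold, the Laplace--Beltrami operators of the Riemannian approximations $g_\eps$ converge to an operator acting along the characteristic foliation. For an open and dense set of closed surfaces, we determine how the associated Brownian motions pass from one leaf to another. This happens on the time scale $\eps^{-1/2}$, and the limit is a pure jump process of Cauchy type on Giroux's dividing set. We identify its jump kernel, prove a local limit theorem for the heat kernel and obtain the exact asymptotics of every eigenvalue. Foci of the foliation can make the limit oscillate in $\log\eps$. The limiting process, viewed as an abstract Markov process, determines the dividing set as a topological space, and so it detects whether the contact structure is tight.
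\end{abstract}

\maketitle

\section{Introduction}

In the work of Giroux~\cite{giroux1,giroux2}, the contact topology near a generic closed surface is encoded in a finite family of curves, the dividing set. When the contact distribution carries a metric, the surface also has an analytic structure. Barilari, Boscain, Cannarsa and Habermann~\cite{BBCH} show that the Laplace--Beltrami operators $\Delta_\eps$ of the Riemannian approximations converge, away from characteristic points, to an operator $\Delta_0$ along the characteristic foliation. They also show that the diffusion generated by $\frac12\Delta_0$ cannot reach elliptic points. Barilari and Habermann~\cite{BH} extend the construction to higher dimensions. Adami, Boscain, Prandi and Tessarolo~\cite{ABPT} study the Schr\"odinger evolution for $\Delta_0$, and Barilari, Boscain and Cannarsa~\cite{BBC} relate the induced distance on spheres to tightness.

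From a typical starting point, the diffusion of~\cite{BBCH} stays on one leaf forever, whereas the Brownian motions which approximate it equidistribute on the whole surface. The operator $\Delta_0$ therefore describes neither their long-time behaviour nor the low spectrum of $\Delta_\eps$. In this paper we find the second limit which describes both, and we show that its state space is the dividing set.

Let $(M,D,g)$ be a smooth cooriented three-dimensional contact sub-Riemannian manifold, with normalised contact form $\omega$ and Reeb vector field $X_0$. Let $S\subset M$ be a smooth closed connected oriented surface. As in~\cite{BBCH}, we extend $g$ by declaring $\sqrt\eps X_0$ to be a unit vector orthogonal to $D$, and we write $g_\eps$ for the metric induced on $S$. Its area form is $A_\eps$, the eigenvalues of $-\Delta_\eps$ are
\[
0=\lambda_0(\eps)<\lambda_1(\eps)\le\lambda_2(\eps)\le\dots,
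\]
and the Brownian motion $B^\eps$ with generator $\frac12\Delta_\eps$ has density $p^\eps_t$ with respect to $A_\eps$.

Set $G=g_1$, $A=A_1$ and $\beta=\omega|_{TS}$. The vector field $Y$ defined by $\iota_YA=\beta$ vanishes at the characteristic points, and its other orbits are the leaves of the characteristic foliation. The contact condition gives $\dv Y\ne0$ at the zeros of $Y$. With $m=|Y|_G$, the measure $\sigma=mA$ is the sub-Riemannian area, for which $\Delta_0$ is symmetric.

We call a source or sink of $Y$ a \emph{node} if its eigenvalues are real and distinct. We call it a \emph{focus} if its linear part is $z\mapsto a(1+ik)z$ in some complex coordinate, with $a\neq 0$ and $k\in\R$, where $k=0$ is allowed. A focus is \emph{round} if its linear part is conformal for $g$. A leaf is a \emph{separatrix} at one of its ends if, at that end, it tends to a saddle, or to a node along the eigendirection of larger modulus.

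\begin{defn*}
The surface $S$ is generic if the following conditions hold.
\begin{itemize}
\item[(G1)] The field $Y$ has finitely many zeros and closed orbits, all hyperbolic in the sense of dynamical systems, and every limit set of an orbit is one of them.
\item[(G2)] Every source and every sink is a node or a focus.
\item[(G3)] No leaf is a separatrix at both of its ends.
\end{itemize}
\end{defn*}

These conditions hold on a $C^\infty$-open and dense set of embeddings. Indeed, Morse--Smale fields are open and dense by Peixoto~\cite{peixoto}. Among them, it is an open and dense condition that all zeros have distinct eigenvalues and that (G3) holds, because separatrices vary continuously and can be displaced inside a flow box. Finally, by Gray stability, small perturbations of the foliation are realised by small perturbations of the surface, see~\cite{giroux1} and~\cite[Section~4.6]{geiges}.

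From now on $S$ is generic. Giroux~\cite{giroux1} proves that a surface with Morse--Smale characteristic foliation is convex, see also~\cite[Section~4.8]{geiges}. This means that there is a function $v\in C^\infty(S)$ with
\begin{equation}\label{convex}
v\dv Y-Yv>0\quad\text{on }S.
\end{equation}
The \emph{dividing set} is the closed one-dimensional manifold $\Gamma=\{v=0\}$. All but finitely many leaves meet it, and they do so exactly once. Let $\pi$ be the resulting projection to $\Gamma$, and set $\nu=\pi_*\sigma$. Let $F\subset\Gamma$ be the finite set of points on separatrices, and put $\Gamma^\circ=\Gamma\setminus F$ and $S^\circ=\pi^{-1}(\Gamma^\circ)$. The set $S^\circ$ is open and has full measure.

We refer to the sources, sinks and closed leaves as \emph{cores}. In Section~\ref{sec:models}, we attach to each core one or two compact bordered Riemann surfaces, called its \emph{faces}. A closed leaf has an annulus, a node has two discs, and a focus $c$ has one disc, which depends on an angle $\theta_c$. The boundary points of the faces label the leaves tending to the core. Thus, a function $\phi$ on $\Gamma$ defines a function almost everywhere on the boundary of each face $\Sigma$. With $\theta=(\theta_c)$, we set
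\begin{equation}\label{form}
\cE_\theta(\phi)=\sum_\Sigma\cD_\Sigma(\phi),\qquad
\cD_\Sigma(\phi)=\inf\Big\{\int_\Sigma|\db u|^2:\ u\in H^1(\Sigma),\ u|_{\pt\Sigma}=\phi\Big\}.
\end{equation}
We show that $\cE_\theta$, on the functions in $L^2(\nu)$ for which it is finite, is a pure jump Dirichlet form,
\begin{equation}\label{jump}
\cE_\theta(\phi)=\frac12\int_\Gamma\int_\Gamma\big(\phi(x)-\phi(x')\big)^2j_\theta(x,x')\dd\nu(x)\dd\nu(x').
\end{equation}
Its kernel is given in~(\ref{kernel}) and has the inverse square singularity of the Cauchy process. The form has eigenvalues $0=\Lambda_0(\theta)<\Lambda_1(\theta)\le\dots$ and an orthonormal basis of eigenfunctions $\psi_n$. Let $Z^\theta$ be the Markov process whose transition density with respect to $\nu$ is
\begin{equation}\label{q}
q^\theta_t(x,x')=\sum_{n\ge0}e^{-t\Lambda_n(\theta)/2}\psi_n(x)\psi_n(x').
\end{equation}
For a focus $c$ with parameter $k_c$, set $\theta_c(\eps)=\frac12k_c\log\eps\in\R/2\pi\Z$.

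\begin{thm}\label{thm:main}
Let $S$ be generic, and let $\eps\to0$ along a sequence for which $\theta(\eps)\to\theta$.
\begin{itemize}
\item[(a)] For every $n$, we have $\eps^{-1/2}\lambda_n(\eps)\to\Lambda_n(\theta)$.
\item[(b)] Locally uniformly in $(t,x,x')\in(0,\infty)\times S^\circ\times S^\circ$,
\[
\eps^{-1/2}\,p^\eps_{t/\sqrt\eps}(x,x')\to q^\theta_t(\pi x,\pi x').
\]
\item[(c)] If $B^\eps_0=x_0\in S^\circ$ and $0=t_0<t_1<\dots<t_l$, then the law of $(B^\eps_{t_i/\sqrt\eps})_{1\le i\le l}$ converges in total variation to
\[
\prod_{i=1}^l q^\theta_{t_i-t_{i-1}}(\pi x_{i-1},\pi x_i)\dd\sigma(x_i).
\]
\end{itemize}
If every focus is round, then $\cE_\theta$ does not depend on $\theta$, and these limits hold as $\eps\to0$ without restriction.
\end{thm}

Every sequence $\eps\to0$ has a subsequence to which the theorem applies, and Proposition~\ref{prop:osc} shows that the angles cannot be omitted in general. In the limit (c), the leaf occupied by the particle evolves as $Z^\theta$. Given the leaves, the positions on them are independent and follow the conditional measures of $\sigma$, which are the invariant laws of the diffusion of~\cite{BBCH}.

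The time scale has a heuristic explanation. Write $\beta=h\dd y$, where $y$ labels the leaves, and let $s$ be arc length along a leaf. Averaging would predict a diffusion in $y$ on the time scale $\eps^{-1}$, with coefficient proportional to $\int h^{-1}\dd s$. This integral is the scale function of $\Delta_0$, and its divergence is what makes elliptic points inaccessible. The transverse motion is therefore faster, and it is produced by rare deep excursions towards the cores.

As a measure space, $(\Gamma,\nu)$ is just an interval, but the process remembers the topology. We call two processes \emph{isomorphic} if some isomorphism of their measure spaces identifies their Dirichlet forms. Let $\mathcal X(Z^\theta)$ be the essential range of the map $x\mapsto j_\theta(x,\cdot)$ in the space $L^0(\nu)$ of measurable functions, with the topology of convergence in measure.

\begin{thm}\label{thm:tight}
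Up to homeomorphism, $\mathcal X(Z^\theta)$ depends only on the isomorphism class of $Z^\theta$, and it is homeomorphic to the dividing set $\Gamma$. A generic sphere has a tight neighbourhood if and only if $\mathcal X(Z^\theta)$ is connected. The manifold $(M,D)$ is tight if and only if this holds for every generic embedded sphere.
\end{thm}

Several earlier ideas enter the paper. The Cauchy process arises as a trace of planar Brownian motion in Spitzer~\cite{spitzer}. Annuli in linearising charts are used in Buff's description of complex rotation numbers of hyperbolic circle diffeomorphisms, see Buff and Goncharuk~\cite{BG}. This is the closest precedent we know for the faces. The convergence argument follows the scheme of Mosco~\cite{mosco} and of Kuwae and Shioya~\cite{KS}. The family $g_\eps$ is an adiabatic limit for a singular foliation. For Riemannian foliations, small eigenvalues in such limits are studied by \'Alvarez L\'opez and Kordyukov~\cite{ALK}, and Kordyukov and Yakovlev~\cite{KY} treat homogeneous non-Riemannian examples. Averaging for perturbed foliated diffusions is studied by Gonzales-Gargate and Ruffino~\cite{GR}. To our knowledge, a nonlocal limit does not appear in these works.

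In Section~\ref{sec:models}, we reduce functions of bounded energy to their traces on $\Gamma$ and construct the faces. In Section~\ref{sec:jump}, we study $\cE_\theta$ and prove Theorem~\ref{thm:tight}. Theorem~\ref{thm:main} is proved in Section~\ref{sec:conv}, and Section~\ref{sec:ex} contains examples.

\section{Riemannian approximations along the leaves and near the cores}\label{sec:models}

We first derive a Hardy inequality from the convexity of $S$. We then rescale $g_\eps$ near each core and identify its conformal limit. Constants $c_0,C>0$, as well as those implicit in $\asymp$, are independent of small $\eps$.

For $\eps<1$, set $\delta=\sqrt{\eps/(1-\eps)}$. By the definition of the approximations,
\begin{equation}\label{metric}
g_\eps=G+\delta^{-2}\beta^2,\qquad
\sigma_\eps:=\sqrt\eps A_\eps=\sqrt{\eps+(1-\eps)m^2}\,A.
\end{equation}
In particular, the density of $\sigma_\eps$ converges uniformly to that of $\sigma$. The operator $L_\eps=-\eps^{-1/2}\Delta_\eps$ on $L^2(\sigma_\eps)$ has the quadratic form
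\[
E_\eps(f)=\int_S|\db f|^2_{g_\eps}A_\eps,
\]
which depends only on the conformal class of $g_\eps$. Since $|Y|_{g_\eps}=m$ and $A_\eps\ge\delta^{-1}mA$, we have
\begin{equation}\label{leafwise}
\int_S(Yf)^2A\le C\delta E_\eps(f).
\end{equation}

By~(\ref{convex}), $Yv<0$ on $\Gamma$. Hence an orbit meets $\Gamma$ at most once, passing from $\{v>0\}$ to $\{v<0\}$. At a zero of $Y$, the functions $v$ and $\dv Y$ have the same sign. A closed leaf misses $\Gamma$, and integrating $\dv Y-Yv/v$ along it shows that it is repelling exactly if it lies in $\{v>0\}$. Thus every leaf which runs from one core to another crosses $\Gamma$.

\begin{lemma}\label{lem:hardy}
The measures $\pi_*A$ and $\nu$ have continuous positive densities on $\Gamma$. For all $f\in H^1(S)$,
\[
\int_S\big(f-f|_\Gamma\circ\pi\big)^2A\le C\delta E_\eps(f).
\]
\end{lemma}

\begin{proof}
The flow of $Y$ gives coordinates $(x,\tau)\in\Gamma\times\R$ on a set of full measure. In these coordinates $A=J\dd x\dd\tau$ with $\pt_\tau J=J\dv Y$, so~(\ref{convex}) yields
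\begin{equation}\label{Jv}
\pt_\tau(J/v)\ge c_0J/v^2.
\end{equation}
For $\tau\ge1$, the function $v$ is negative and bounded away from zero. Integrating~(\ref{Jv}) gives $\int_\tau^\infty J\le CJ(x,\tau)$. These tails therefore decay exponentially, uniformly in $x$, and the same holds as $\tau\to-\infty$. This proves the first claim.

For the second, we may assume that $f$ is smooth. Fix $x$ and let $f_0(\tau)=f(x,\tau)-f(x,0)$. Multiply~(\ref{Jv}) by $f_0^2$ and integrate by parts on $[0,T]$. The boundary term vanishes at $0$ and is non-positive at $T$, whence
\[
c_0\int_0^T\frac{f_0^2}{v^2}J\dd\tau\le2\int_0^T\frac{|f_0|}{|v|}|Yf|J\dd\tau.
\]
The Cauchy--Schwarz inequality gives $\int_0^\infty f_0^2J\le C\int_0^\infty(Yf)^2J$. We argue in the same way for $\tau<0$, integrate in $x$ and use~(\ref{leafwise}).
\end{proof}

We use two linearisation theorems. A smooth planar flow is $C^1$-conjugate to its linear part near a hyperbolic zero~\cite{hartman}, and a smooth map of the line is smoothly conjugate to its linear part near a hyperbolic fixed point~\cite{sternberg}. For each core $c$, we now define a neighbourhood $U_c$, a first integral $y$, a function $\eta$ which increases to infinity along leaves tending to $c$, and an embedding $\Phi_\eps$ into the faces given by
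\[
\Phi_\eps=(y,\xi),\qquad \xi=\delta\eta.
\]
We take $r>0$ so small that the sets $U_c$ are disjoint. Each $U_c$ is invariant in the direction of time in which $c$ attracts.

\subsection{Closed leaves}
Pass to the universal cover of a tubular neighbourhood of $c$, and let $s$ be an equivariant extension of arc length on $c$. Linearising the return map gives a first integral $y$, with $y=0$ and $\db y\ne0$ on $c$, which a generating deck transformation multiplies by some $\mu>1$. We orient $s$ so that this transformation increases it. Write $\beta=\pm h\dd y$ with $h>0$, let $h_0(s)$ be the restriction of $h$ to $c$, and set
\[
\eta=\int_{-\infty}^s\frac{\db s'}{h_0(s')}.
\]
The deck transformation multiplies $\eta$ by $\mu$ and $h$ by $\mu^{-1}$. Hence $\eta h_0$, $h/h_0$ and $b=y/\eta$ descend to $S$, and $b$ is a coordinate transverse to $c$. Let $U_c=\{|b|<r\}$. The face of $c$ is the annulus
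\[
\big(\{(y,\xi):\xi\ge0\}\setminus\{0\}\big)\big/\mu^{\Z},
\]
with the conformal structure of $\db y^2+\db\xi^2$. We have
\[
\frac{\delta}{h_0}\dd s=\db\xi,\qquad
\frac{\delta}{h_0}\dd b=\frac{\delta\dd y-b\dd\xi}{\eta h_0},\qquad
\frac h{h_0}=1+O(|b|).
\]
Therefore~(\ref{metric}) gives, with the error measured on the coefficients,
\begin{equation}\label{closed}
(\delta/h_0)^2g_\eps=\db y^2+\db\xi^2+O(\delta+|b|),\qquad b=\delta y/\xi.
\end{equation}

\subsection{Nodes}
Choose $C^1$ coordinates in which $Y=a(x_1\pt_1+px_2\pt_2)$ with $p>1$. After rescaling the axes, we have $G(\pt_1,\pt_1)=1$ at the origin and
\[
\beta=\pm\varrho\,(x_1\dd x_2-px_2\dd x_1),
\]
where $\varrho$ is continuous and $\varrho(0)=1$. Let $U_c=\{x_1^2+x_2^2<r^2\}$. On the half $x_1>0$, set
\[
y=x_2x_1^{-p},\qquad \eta=p^{-1}x_1^{-p},\qquad h_0=x_1^{p+1}.
\]
The corresponding face is the half-plane $\{\xi\ge0\}\cup\{\infty\}$, which is conformally a disc. The half $x_1<0$ gives the second face in the same way, and $\Phi_\eps$ is left undefined on $\{x_1=0\}$. Here $\beta=\pm\varrho h_0\dd y$ and
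\[
\frac\delta{h_0}\dd x_1=-\db\xi,\qquad
\frac\delta{h_0}\dd x_2=\frac\delta{x_1}\dd y-pyx_1^{p-1}\dd\xi.
\]
If $\xi$ is bounded, then $\delta/x_1=O(\delta^{1-1/p})$. Hence, for bounded $y$ and $\xi$,
\begin{equation}\label{node}
(\delta/h_0)^2g_\eps=\db y^2+\db\xi^2+o(1)\quad\text{as }\delta\to0\text{ and }\eta\to\infty.
\end{equation}

\subsection{Foci}
Choose a $C^1$ complex coordinate $z$ in which $Y=a(1+ik)z$. Set $U_c=\{|z|<r\}$ and
\[
y=\arg z-k\log|z|\in\R/2\pi\Z,\qquad\eta=1/|z|.
\]
After rescaling $z$, we have $\beta=\pm\varrho|z|^2\dd y$, where $\varrho$ is continuous and $\varrho(0)=1$. Let $w=\Phi_\eps(z)=\delta^{-1-ik}z$. Then $y=\arg w-k\log|w|$ and $\xi=1/|w|$. Writing $|\cdot|_z$ for the norm on $\C$ given by $G$ at $z$, we obtain
\begin{equation}\label{focus}
\delta^{-2}g_\eps=|e^{ik\log\delta}\dd w|_z^2+\varrho(z)^2|w|^4\dd y^2.
\end{equation}
The interior of the face with angle $\theta$ is $\C$ with the conformal structure of
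\begin{equation}\label{model}
g^\theta=|e^{i\theta}\dd w|_0^2+|w|^4\dd y^2.
\end{equation}
This metric is smooth, because $|w|^2\dd y$ is a linear one-form. We complete the face by adding the circle $\xi=0$. At a round focus, we choose $z$ to be conformal for $G$ at the origin, so that $g^\theta$ does not depend on $\theta$.

\begin{lemma}\label{lem:disc}
The face of a focus is conformally a closed disc. Near the boundary, the uniformising map is bi-Lipschitz in $(y,\xi)$, and on the boundary it is a $C^1$ diffeomorphism in $y$.
\end{lemma}

\begin{proof}
With $\vartheta=\theta+y-k\log\xi$, we have
\[
\xi^4g^\theta=\big|e^{i\vartheta}\big(-(1+ik)\dd\xi+i\xi\dd y\big)\big|_0^2+\db y^2.
\]
Put $a_0(\vartheta)=|e^{i\vartheta}(1+ik)|_0$ and $\tilde\xi=\int_0^\xi a_0(\theta+y-k\log s)\dd s$. Then $\tilde\xi$ is $\xi$ times a smooth positive periodic function of $\vartheta$, and $(y,\xi)\mapsto(y,\tilde\xi)$ is bi-Lipschitz for $\xi\le1$. In the new coordinates,
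\[
\xi^4g^\theta=\db\tilde\xi^2+\xi a_1(\vartheta)\dd\tilde\xi\dd y+\big(1+\xi^2a_2(\vartheta)\big)\dd y^2
\]
for smooth periodic functions $a_1,a_2$. These coefficients are Lipschitz, and they remain so after reflecting the metric across $\tilde\xi=0$. A H\"older continuous metric has isothermal charts which are $C^1$ diffeomorphisms~\cite{chern}. In these charts the reflection is anticonformal, so its fixed circle is analytic. The face is thus a simply connected compact bordered Riemann surface, and uniformisation gives the result.
\end{proof}

From now on, $\eps\to0$ along a sequence with $\theta(\eps)\to\theta$. Note that $k_c\log\delta\to\theta_c$ as well.

\begin{lemma}\label{lem:charts}
\begin{itemize}
\item[(a)] Every compact subset of the interior of a face lies in the image of $\Phi_\eps$ for small $\eps$. On it, the conformal structure of $(\Phi_\eps)_*g_\eps$ converges uniformly to that of the face.
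\item[(b)] Suppose that one end of the leaf through $x\in\Gamma$ is not a separatrix, and let $c$ be the core at that end. For a small arc $I\subset\Gamma$ around $x$, the label $y$ is a $C^1$ coordinate on $I$. After a modification of $\eta$ on a compact set, $(y,\eta)\in I\times[0,\infty)$ are locally bi-Lipschitz coordinates on the union of the half-leaves from $I$ to $c$, with $\eta=0$ on $I$. On the rectangle $(y,\xi)\in I\times[0,1]$, where $\xi=\delta\eta$, we have
\begin{equation}\label{qc}
|\db f|^2_{g_\eps}A_\eps\asymp\big((\pt_yf)^2+(\pt_\xi f)^2\big)\dd y\dd\xi.
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) follows from~(\ref{closed}), (\ref{node}) and~(\ref{focus}). The same formulae give~(\ref{qc}) on $\{y\in I,\ K\le\eta\le1/\delta\}$, for a sufficiently large constant $K$. Between $I$ and the transversal $\{\eta=K\}$, redefine $\eta$ to run from $0$ to $K$ affinely in the flow time. On this fixed compact flow box, $G\asymp\db y^2+\db\eta^2$ and $\beta^2\asymp\db y^2$. Hence $\delta^2g_\eps\asymp\db y^2+\db\xi^2$ there too.
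\end{proof}

By (G3), part (b) applies to at least one end at every point of $\Gamma$. At points of $\Gamma^\circ$, it applies to both ends.

\section{Jump process on the dividing set}\label{sec:jump}

We compute the jump kernel and describe it near the separatrices. This allows us to show that functions vanishing near $F$ form a core for $\cE_\theta$, and to prove Theorem~\ref{thm:tight}.

Uniformise each disc face by the unit disc, and let $\zeta$ denote the boundary point. For an annulus, let $\zeta=y$, with fundamental domain $1\le|\zeta|<\mu$. The formula of Douglas~\cite{douglas}, in the form given by Doob~\cite{doob}, states that
\begin{equation}\label{douglas}
\cD_\Sigma(\phi)=\frac12\int_{\pt\Sigma}\int_{\pt\Sigma}\big(\phi(\zeta)-\phi(\zeta')\big)^2P_\Sigma(\zeta,\zeta')\,|\db\zeta||\db\zeta'|,
\end{equation}
where both sides may be infinite. The kernel $P_\Sigma$ is the normal derivative of the Poisson kernel. For the disc and the annulus, it is respectively
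\[
\frac1{\pi|\zeta-\zeta'|^2}\qquad\text{and}\qquad
\frac1\pi\sum_{n\in\Z}\frac{\mu^n}{(\zeta-\mu^n\zeta')^2}.
\]

Let $\Gamma_\Sigma$ be the set of points in $\Gamma^\circ$ whose leaf enters the face $\Sigma$. It is a union of components of $\Gamma^\circ$, and $x\mapsto\zeta(x)$ is a $C^1$ diffeomorphism from $\Gamma_\Sigma$ onto the complement of a finite set in $\pt\Sigma$. We call the points of this finite set \emph{special}. Define $\gamma_\Sigma=|\db\zeta|/\db\nu$ on $\Gamma_\Sigma$ and $\gamma_\Sigma=0$ elsewhere on $\Gamma^\circ$. Then~(\ref{douglas}) gives~(\ref{jump}) with
\begin{equation}\label{kernel}
j_\theta(x,x')=\sum_\Sigma P_\Sigma\big(\zeta(x),\zeta(x')\big)\,\gamma_\Sigma(x)\gamma_\Sigma(x').
\end{equation}
For an annulus, the summand does not depend on the choice of fundamental domain.

\begin{lemma}\label{lem:special}
Let $\zeta$ be a real conformal boundary coordinate centred at a special point. Let $d(\zeta)$ be the distance in $\Gamma$ from the corresponding point to $F$. There is an exponent $\alpha\in(0,1]$, the same on both sides of $0$, such that
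\begin{equation}\label{power}
d(\zeta)\asymp|\zeta|^\alpha,\qquad|d'(\zeta)|\asymp|\zeta|^{\alpha-1}.
\end{equation}
If the special point labels a leaf which crosses $\Gamma$, then $\alpha=1$ and $\zeta$ is a $C^1$ coordinate on $\Gamma$ at the crossing. Otherwise $\alpha<1$.
\end{lemma}

\begin{proof}
The first case is clear. For the others, we may reverse time and assume that the core is repelling.

Suppose that the point labels a leaf which misses $\Gamma$. This leaf is a stable separatrix of a saddle in $\{v>0\}$. The divergence at the saddle is positive, so its eigenvalues satisfy $0<-a_s<a_u$. By (G3), both unstable separatrices tend to cores, and hence they cross $\Gamma$. In linearising coordinates, the passage by the saddle is $s\mapsto|s|^{-a_s/a_u}$ on either side, up to a constant factor. The remaining holonomy maps are $C^1$ diffeomorphisms. Thus~(\ref{power}) holds with $\alpha=-a_s/a_u<1$.

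The last case is the point $y=\infty$ in a face of a node. By (G3), both separatrices of the node cross $\Gamma$. On the transversals $x_2=\pm r/2$, the coordinate $\zeta=-1/y$ is a constant multiple of $|x_1|^p$. Thus $\alpha=1/p<1$.
\end{proof}

\begin{propn}\label{prop:form}
The form $\cE_\theta$ is a regular Dirichlet form on $L^2(\Gamma^\circ,\nu)$, and the Lipschitz functions with compact support in $\Gamma^\circ$ are dense in its domain. Its spectrum is discrete, and its kernel consists of the constants.
\end{propn}

\begin{proof}
By~(\ref{jump}) and Fatou's lemma, the form is Markovian and closed. Near each point of $\Gamma$, the boundary parameter of at least one face is a $C^1$ coordinate. Hence the domain embeds continuously into $H^{1/2}(\Gamma)$, and the spectrum is discrete.

If $\cE_\theta(\phi)=0$, then $\phi$ is constant on the boundary of each face. The two faces of a node carry the same constant, because its separatrices cross $\Gamma$ and functions in $H^{1/2}$ have no jumps. Thus $\phi\circ\pi$ is almost everywhere constant on the basin of each core. By (G3), these open basins cover the complement of the saddles, which is connected. So $\phi$ is constant.

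It remains to approximate a function $\phi$ in the domain. By truncation, we may assume that it is bounded. Let $\chi\colon\R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. Set $\chi_n=\chi(-n^{-1}\log d)$, where $d$ is the distance to $F$. In conformal polar coordinates $(\rho,\vartheta)$, $0\le\vartheta\le\pi$, around a special point of a face, put
\[
\ell=\Big(1-\frac\vartheta\pi\Big)\log d(\rho)+\frac\vartheta\pi\log d(-\rho).
\]
The exponents in~(\ref{power}) agree on the two sides, so $\ell=\alpha\log\rho+O(1)$ and $|\db\ell|\le C/\rho$. For large $n$, define $V_n=\chi(-\ell/n)$ near the special points and $V_n=0$ elsewhere. Then $V_n$ has trace $\chi_n$ and tends to zero almost everywhere. Its gradient is supported where $\log\rho$ ranges over an interval of length $O(n)$, so $\int|\db V_n|^2=O(1/n)$.

If $u$ is the bounded harmonic extension of $\phi$ to the face, then
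\[
\cD_\Sigma(\chi_n\phi)\le2\|u\|_\infty^2\int_\Sigma|\db V_n|^2+2\int_\Sigma V_n^2|\db u|^2\to0.
\]
Hence $(1-\chi_n)\phi\to\phi$ in the form norm. On functions supported in a fixed compact subset of $\Gamma^\circ$, this norm is equivalent to the $H^{1/2}$ norm by~(\ref{kernel}). Mollification completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tight}]
For non-negative Lipschitz functions $\phi,\phi'$ with disjoint compact supports in $\Gamma^\circ$, any representation of the form~(\ref{jump}) gives
\[
\cE_\theta(\phi,\phi')=-\iint\phi(x)\phi'(x')j_\theta(x,x')\dd\nu\dd\nu.
\]
The form therefore determines its symmetric kernel almost everywhere. Consequently, an isomorphism of processes identifies their kernels, and hence their spaces $\mathcal X$.

By Lemmas~\ref{lem:hardy} and~\ref{lem:special}, each $\gamma_\Sigma$ is bounded. Let $x\in F$. Exactly one end of its leaf is not a separatrix. For the face at that end, $\zeta$ and $\gamma_\Sigma$ extend continuously across $x$, with $\gamma_\Sigma(x)>0$. For any other face $\Sigma$ with $x\in\overline{\Gamma_\Sigma}$, approaching $x$ corresponds to approaching a special point with $\alpha<1$, so $\gamma_\Sigma\to0$.

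Thus~(\ref{kernel}) defines $j_\theta(x,x')$ for all $x\in\Gamma$ and $x'\in\Gamma^\circ\setminus\{x\}$, continuously in $x$. In particular, $x\mapsto j_\theta(x,\cdot)$ is continuous from $\Gamma$ to $L^0(\nu)$. The function $j_\theta(x,\cdot)$ tends to infinity at $x$ and is bounded outside every neighbourhood of $x$, so this map is injective. Since $\Gamma$ is compact and $\nu$ has full support, it is a homeomorphism onto $\mathcal X(Z^\theta)$.

Giroux's criterion~\cite{giroux2}, see also~\cite[Section~4.8]{geiges}, says that a convex sphere has a tight neighbourhood exactly when its dividing set is connected. It only remains to find a generic sphere with disconnected dividing set in an overtwisted manifold. An overtwisted disc can be taken transverse to $D$ along its Legendrian boundary, and it extends to an embedded sphere with a closed leaf. A small perturbation makes this leaf hyperbolic, and a further one makes the sphere generic. If $\Gamma$ were connected, the leaf would bound a disc disjoint from $\Gamma$. On this disc $\dv(Y/v)>0$ by~(\ref{convex}), which contradicts the divergence theorem.
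\end{proof}

\section{Convergence of eigenvalues and heat kernels}\label{sec:conv}

We show that $E_\eps$ converges to $\cE_\theta$ in the variational sense, and we prove a pointwise estimate which is uniform in $\eps$. Theorem~\ref{thm:main} then follows from the spectral expansion.

\begin{lemma}\label{lem:lower}
Suppose that $E_\eps(f_\eps)+\|f_\eps\|^2_{L^2(\sigma_\eps)}$ is bounded. Then a subsequence converges in $L^2(A)$ to a function $\phi\circ\pi$, and along any such subsequence
\[
\cE_\theta(\phi)\le\liminf E_\eps(f_\eps).
\]
\end{lemma}

\begin{proof}
Let $\phi_\eps=f_\eps|_\Gamma$. By Lemma~\ref{lem:hardy}, $f_\eps-\phi_\eps\circ\pi\to0$ in $L^2(A)$. Since $\sigma\le2\sigma_\eps\le CA$, the traces $\phi_\eps$ are bounded in $L^2(\nu)$.

On each rectangle from Lemma~\ref{lem:charts}(b), this bound and~(\ref{qc}) show that $f_\eps$, as a function of $(y,\xi)$, is bounded in $H^1(I\times[0,1])$. The interiors of finitely many arcs $I$ cover $\Gamma$, and the trace map to $L^2(I)$ is compact. Along a subsequence we therefore have $\phi_\eps\to\phi$ in $L^2(\Gamma)$, and $f_\eps\to\phi\circ\pi$ in $L^2(A)$.

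We may assume that $E_\eps(f_\eps)$ converges. In the interior of a face $\Sigma$, consider $u_\eps=f_\eps\circ\Phi_\eps^{-1}$. Its gradient is locally bounded in $L^2$ by Lemma~\ref{lem:charts}(a). The face is connected and contains a rectangle as above, so $u_\eps$ is bounded in $H^1_{\rm loc}$. Let $u_\Sigma$ be a weak subsequential limit. Different faces correspond to disjoint subsets of $S$. Lemma~\ref{lem:charts}(a), lower semicontinuity on compact sets and exhaustion therefore give
\[
\sum_\Sigma\int_\Sigma|\db u_\Sigma|^2\le\lim E_\eps(f_\eps).
\]
In particular, $u_\Sigma\in H^1(\Sigma)$.

On each rectangle, $f_\eps$ agrees with $u_\eps$ for $\xi\ge K\delta$. Hence $f_\eps$ converges to $u_\Sigma$ weakly in $H^1(I\times[0,1])$, and $u_\Sigma$ has trace $\phi$ on $I$. Such arcs cover $\pt\Sigma$ up to a finite set. The claim now follows from~(\ref{form}).
\end{proof}

\begin{lemma}\label{lem:upper}
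For every $\phi$ in the domain of $\cE_\theta$, there are $f_\eps\in H^1(S)$ with $f_\eps\to\phi\circ\pi$ in $L^2(A)$ and $E_\eps(f_\eps)\to\cE_\theta(\phi)$.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:form}, Lemma~\ref{lem:lower} and a diagonal argument, it suffices to treat a Lipschitz function $\phi$ with compact support in $\Gamma^\circ$, and to achieve $\limsup E_\eps(f_\eps)\le\cE_\theta(\phi)+\kappa$ for a given $\kappa>0$.

On each face, take a Lipschitz function which vanishes near the special points and equals $\phi(y)$ near every other boundary point. Any $H^1$ function with trace $\phi$ differs from it by an element of $H^1_0(\Sigma)$. By adding a smooth function with compact support in the interior, we obtain Lipschitz functions $u_\Sigma$ with the same behaviour near the boundary and with
\[
\sum_\Sigma\int_\Sigma|\db u_\Sigma|^2\le\cE_\theta(\phi)+\kappa.
\]

Define $f_\eps=u_\Sigma\circ\Phi_\eps$ on the sets $U_c$, with value zero on the axis $x_1=0$ of a node. Outside these sets, let $f_\eps=\phi\circ\pi$, with value zero where $\pi$ is undefined. For small $\eps$, the function $f_\eps$ is Lipschitz, for three reasons. The leaves through the support of $\phi$ reach the sets $U_c$ in bounded time. The subset of $U_c$ where $u_\Sigma\circ\Phi_\eps\ne\phi\circ\pi$ shrinks to $c$, so the definitions match near $\pt U_c$. At a node, $f_\eps$ vanishes near $\{x_1=0\}$, because $u_\Sigma$ vanishes near $\infty$. Moreover, $f_\eps\to\phi\circ\pi$ boundedly and almost everywhere.

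Cover the support of $\phi$ by finitely many arcs as in Lemma~\ref{lem:charts}(b), and use both ends of each. For small $\xi_0>0$, we have $f_\eps=\phi(y)$ on the parts $\{\xi\le\xi_0\}$ of these rectangles. By~(\ref{qc}), they carry energy at most $C\xi_0$. For small $\eps$, the remaining energy is carried by the preimages under $\Phi_\eps$ of fixed compact subsets of the interiors of the faces. Lemma~\ref{lem:charts}(a) gives
\[
\limsup E_\eps(f_\eps)\le\cE_\theta(\phi)+\kappa+C\xi_0,
\]
and we let $\xi_0\to0$.
\end{proof}

\begin{lemma}\label{lem:point}
Let $K\subset S^\circ$ be compact. The smooth functions $f$ with $\|(1+L_\eps)f\|_{L^2(\sigma_\eps)}\le1$ are bounded and equicontinuous on $K$, uniformly for small $\eps$.
\end{lemma}

\begin{proof}
The hypothesis bounds $E_\eps(f)$ and the $L^2(\sigma_\eps)$ norms of $f$ and $L_\eps f$ by $1$. Around a point of $\Gamma^\circ$, take the two rectangles from Lemma~\ref{lem:charts}(b), replace $y$ in both by arc length on $I$, and glue them along $I$. This gives a chart $R=I\times[-1,1]$ in which~(\ref{qc}) holds. By Lemma~\ref{lem:hardy}, the projection of $\sigma_\eps|_R$ to $I$ has uniformly bounded density.

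We use the hole-filling method of Widman~\cite{widman}. Let $Q_\rho\subset Q_{2\rho}\subset R$ be concentric squares of sides $\rho$ and $2\rho$. Let $\bar f$ be the Lebesgue mean of $f$ on $Q_{2\rho}\setminus Q_\rho$, and set $e(\rho)=\int_{Q_\rho}|\nabla f|^2\dd y\dd\xi$. The one-dimensional Sobolev inequality in $\xi$ and the Poincar\'e inequality give
\[
\int_{Q_{2\rho}}(f-\bar f)^2\dd\sigma_\eps
\le C\int\sup_\xi(f-\bar f)^2\dd y
\le C\rho\,e(2\rho)\le C\rho.
\]
Choose a cut-off $\chi$ which is supported in $Q_{2\rho}$, equals $1$ on $Q_\rho$ and satisfies $|\nabla\chi|\le C/\rho$. We have
\[
E_\eps\big(f,\chi^2(f-\bar f)\big)=\int\chi^2(f-\bar f)L_\eps f\dd\sigma_\eps.
\]
Together with~(\ref{qc}) and the Poincar\'e inequality on $Q_{2\rho}\setminus Q_\rho$, this yields
\[
e(\rho)\le C\big(e(2\rho)-e(\rho)\big)+C\rho^{1/2}.
\]
Adding $Ce(\rho)$ to both sides and iterating, we get $e(\rho)\le C\rho^{a}$ for some $a>0$, uniformly for centres in compact subsets of the interior of $R$. By Morrey's lemma, $f$ has uniformly bounded H\"older seminorm on $R'=I'\times[-\frac12,\frac12]$, for any smaller arc $I'$. The set $R'$ contains a fixed flow box in $S$, so $\sigma_\eps(R')\ge c_0$. Thus $f$ is also uniformly bounded on $R'$.

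Every point of $S^\circ$ has a neighbourhood which lies in such a set $R'$ for all small $\eps$, and on which $(y,\delta\eta)$ is uniformly Lipschitz. Finitely many of these neighbourhoods cover $K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\mu_n^\eps=\eps^{-1/2}\lambda_n(\eps)$, with eigenfunctions $e_n^\eps$ orthonormal in $L^2(\sigma_\eps)$. By~(\ref{metric}), if $f_\eps\to\phi\circ\pi$ and $f'_\eps\to\phi'\circ\pi$ in $L^2(A)$, then $\int f_\eps f_\eps'\dd\sigma_\eps\to\int\phi\phi'\dd\nu$.

Apply Lemma~\ref{lem:upper} to the first $n+1$ eigenfunctions of $\cE_\theta$. Lemma~\ref{lem:lower}, applied to sums and differences of the resulting sequences, shows that their mixed energies converge too. The min-max principle gives $\limsup\mu_n^\eps\le\Lambda_n(\theta)$.

By Lemma~\ref{lem:lower}, every subsequence then has a further subsequence along which $e_n^\eps\to\psi_n\circ\pi$ in $L^2(A)$ for all $n$. The limits $\psi_n$ are orthonormal, and
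\[
\cE_\theta(\psi_n)\le\liminf\mu_n^\eps\le\limsup\mu_n^\eps\le\Lambda_n(\theta).
\]
By induction on $n$ and the Rayleigh principle, equality holds throughout, and $\psi_n$ is an eigenfunction for $\Lambda_n(\theta)$. This proves (a), and it shows that $(\psi_n)$ is an eigenbasis.

By Lemma~\ref{lem:point}, $e_n^\eps$ converges locally uniformly on $S^\circ$. In particular, $\psi_n$ has a version which is continuous on $\Gamma^\circ$, and we use this version in~(\ref{q}). The same lemma and duality give
\[
\sum_n\frac{e_n^\eps(x)^2}{(1+\mu_n^\eps)^2}\le C\quad\text{for }x\text{ in a compact set }K\subset S^\circ.
\]
Since $\sigma_\eps=\sqrt\eps A_\eps$, we have
\[
\eps^{-1/2}p^\eps_{t/\sqrt\eps}(x,x')=\sum_ne^{-t\mu_n^\eps/2}e_n^\eps(x)e_n^\eps(x').
\]
On $K\times K$, the terms with $n\ge N$ contribute at most
\[
C\sup_{s\ge\mu_N^\eps}(1+s)^2e^{-ts/2}.
\]
By Fatou's lemma, the corresponding bound holds for~(\ref{q}). Since $\mu_N^\eps\to\Lambda_N(\theta)$ and $\Lambda_N(\theta)\to\infty$ as $N\to\infty$, we may pass to the limit term by term. The kernel $q^\theta$ does not depend on the eigenbasis, so (b) holds along the whole sequence.

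By (b) and the Markov property, the joint densities in (c) with respect to $A^{\otimes l}$ converge almost everywhere. The limit is a probability density. Indeed, for $x\in\Gamma^\circ$ the series for $q^\theta_t(x,\cdot)$ converges in $L^2(\nu)$ and $\psi_0$ is constant, so $\int q^\theta_t(x,\cdot)\dd\nu=1$. Scheff\'e's lemma gives (c). The last assertion holds because~(\ref{model}) does not depend on the angle at a round focus.
\end{proof}

\section{Examples in the Heisenberg group and in ${\rm SU}(2)$}\label{sec:ex}

We compute the limit for the closed surfaces considered in~\cite{BBCH}. We then show that the angles in Theorem~\ref{thm:main} are needed, and that the theorem can fail on non-generic surfaces.

\subsection{Spheres of revolution}
The ellipsoids of revolution in the Heisenberg group and the canonical sphere in ${\rm SU}(2)$, see~\cite[Sections~4.2 and~5.1]{BBCH}, have two round foci, and every leaf joins them. They are therefore generic, and $\Gamma$ is a circle.

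The rotations commute with the flow of $Y$, so they are linear in the coordinate $z$ at each focus. Hence the rotation angle $y$ is a conformal boundary parameter for both faces, and $\nu=\sigma(S)\dd y/2\pi$. For $\phi=\sum_n\phi_ne^{iny}$, we get $\cE(\phi)=4\pi\sum_n|n||\phi_n|^2$. The limiting process is thus the Cauchy process on the circle with generator
\[
-\frac{2\pi}{\sigma(S)}\Big(-\frac{\pt^2}{\pt y^2}\Big)^{1/2},
\]
and for $n\ge1$,
\[
\lambda_{2n-1}(\eps)\sim\lambda_{2n}(\eps)\sim\frac{4\pi n}{\sigma(S)}\sqrt\eps.
\]
For the sphere in ${\rm SU}(2)$ whose leaves have length $\pi$, we have $\beta=\pm\frac12\sin^2s\dd y$ and $\sigma(S)=\pi^2/2$. These eigenvalues are then asymptotic to $8n\sqrt\eps/\pi$.

\subsection{A focus which is not round}

\begin{propn}\label{prop:osc}
There is a generic sphere in the Heisenberg group for which the kernels $\eps^{-1/2}p^\eps_{t/\sqrt\eps}$ have no limit as $\eps\to0$.
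\end{propn}

\begin{proof}
Use the contact form $\db x_3-\frac12(x_1\dd x_2-x_2\dd x_1)$. Start with a smooth convex sphere of revolution about the $x_3$-axis which is planar near its north pole. Near that pole, add $a(x_1^2+x_1x_2+x_2^2)$ to its height, using a fixed cut-off. For small $a$, the sphere is generic with two foci, and the southern one is round. At the northern one, the linear part of $Y$ is, up to sign,
\[
\frac12\begin{pmatrix}1&0\\0&1\end{pmatrix}+aT,\qquad
T=\begin{pmatrix}-1&-2\\2&1\end{pmatrix},\qquad T^2=-3.
\]
The complex structure $T/\sqrt3$ is not orthogonal. Thus the face is given by~(\ref{model}) with $k=2\sqrt3a$, and with a norm $|\cdot|_0$ which does not depend on $a$ and is not a multiple of the modulus.

Consider~(\ref{model}) with this norm and $k=0$. It is invariant under the rotations of the norm $|e^{i\theta}\cdot|_0$, so the angle for that norm is a conformal boundary parameter. The parameters for $\theta=0$ and $\theta=\pi/2$ differ by a circle map which commutes with the antipodal map and is not an isometry. Such a map is not M\"obius. As the Douglas kernel determines cross-ratios, some smooth function $\phi(y)$ has different energies $\cD_\Sigma(\phi)$ for these two angles.

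As $k\to0$, the metrics~(\ref{model}), written in the coordinates $(y,|w|)$, converge pointwise and remain uniformly comparable. Hence the minimal energies of $\phi$ converge, and they still differ for small $a\ne0$. The southern face does not depend on the angle, so $\cE_0\ne\cE_{\pi/2}$. Since $k\ne0$, both angles are attained by $\theta(\eps)$ along sequences $\eps\to0$. Theorem~\ref{thm:main} then gives two different limits.
\end{proof}

\subsection{A non-generic torus}
On $(\R/2\pi\Z)^3$, take $\omega=\cos x_3\dd x_1+\sin x_3\dd x_2$ and the Euclidean metric on its kernel. The torus $\{x_3=0\}$ is foliated by closed leaves and has $g_\eps=\eps^{-1}\db x_1^2+\db x_2^2$. Here $\lambda_1(\eps)=\eps$ for $\eps<1$, and the motion across the leaves is a Brownian motion on the time scale $\eps^{-1}$. By Theorem~\ref{thm:main}, an arbitrarily small generic perturbation of this torus changes the time scale to $\eps^{-1/2}$ and the limit to a pure jump process.

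\begin{thebibliography}{99}

\bibitem{ABPT} R.~Adami, U.~Boscain, D.~Prandi and L.~Tessarolo, Schr\"odinger evolution on surfaces in 3D contact sub-Riemannian manifolds, arXiv:2502.16186.

\bibitem{ALK} J.~A. \'Alvarez L\'opez and Yu.~A. Kordyukov, Adiabatic limits and spectral sequences for Riemannian foliations, \emph{Geom. Funct. Anal.} 10 (2000), 977--1027.

\bibitem{BBC} D.~Barilari, U.~Boscain and D.~Cannarsa, On the induced geometry on surfaces in 3D contact sub-Riemannian manifolds, \emph{ESAIM Control Optim. Calc. Var.} 28 (2022).

\bibitem{BBCH} D.~Barilari, U.~Boscain, D.~Cannarsa and K.~Habermann, Stochastic processes on surfaces in three-dimensional contact sub-Riemannian manifolds, arXiv:2004.13700.

\bibitem{BH} D.~Barilari and K.~Habermann, Intrinsic sub-Laplacian for hypersurface in a contact sub-Riemannian manifold, arXiv:2209.09099.

\bibitem{BG} X.~Buff and N.~Goncharuk, Complex rotation numbers, arXiv:1308.3510.

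\bibitem{chern} S.-S. Chern, An elementary proof of the existence of isothermal parameters on a surface, \emph{Proc. Amer. Math. Soc.} 6 (1955), 771--782.

\bibitem{doob} J.~L. Doob, Boundary properties of functions with finite Dirichlet integrals, \emph{Ann. Inst. Fourier} 12 (1962), 573--621.

\bibitem{douglas} J.~Douglas, Solution of the problem of Plateau, \emph{Trans. Amer. Math. Soc.} 33 (1931), 263--321.

\bibitem{geiges} H.~Geiges, \emph{An Introduction to Contact Topology}, Cambridge University Press, 2008.

\bibitem{giroux1} E.~Giroux, Convexit\'e en topologie de contact, \emph{Comment. Math. Helv.} 66 (1991), 637--677.

\bibitem{giroux2} E.~Giroux, Structures de contact sur les vari\'et\'es fibr\'ees en cercles au-dessus d'une surface, \emph{Comment. Math. Helv.} 76 (2001), 218--262.

\bibitem{GR} I.~I. Gonzales-Gargate and P.~R. Ruffino, An averaging principle for diffusions in foliated spaces, arXiv:1212.1587.

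\bibitem{hartman} P.~Hartman, On local homeomorphisms of Euclidean spaces, \emph{Bol. Soc. Mat. Mexicana} 5 (1960), 220--241.

\bibitem{KY} Yu.~A. Kordyukov and A.~A. Yakovlev, Adiabatic limits and the spectrum of the Laplacian on foliated manifolds, arXiv:math/0703785.

\bibitem{KS} K.~Kuwae and T.~Shioya, Convergence of spectral structures: a functional analytic theory and its applications to spectral geometry, \emph{Comm. Anal. Geom.} 11 (2003), 599--673.

\bibitem{mosco} U.~Mosco, Composite media and asymptotic Dirichlet forms, \emph{J. Funct. Anal.} 123 (1994), 368--421.

\bibitem{peixoto} M.~M. Peixoto, Structural stability on two-dimensional manifolds, \emph{Topology} 1 (1962), 101--120.

\bibitem{spitzer} F.~Spitzer, Some theorems concerning 2-dimensional Brownian motion, \emph{Trans. Amer. Math. Soc.} 87 (1958), 187--197.

\bibitem{sternberg} S.~Sternberg, Local $C^n$ transformations of the real line, \emph{Duke Math. J.} 24 (1957), 97--102.

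\bibitem{widman} K.-O. Widman, H\"older continuity of solutions of elliptic systems, \emph{Manuscripta Math.} 5 (1971), 299--308.

\end{thebibliography}

\end{document}
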